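\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lmc}{List Multiplicative 1-2-3 Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\chp}{{\rm ch}^*_{\rm P}}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{The Multiplicative 1-2-3 Conjecture holds\\ for any three non-zero real labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a,b,c$ be distinct non-zero real numbers. We show that the edges of every connected graph on at least three vertices can be labelled with $a,b,c$ so that adjacent vertices get different products of incident labels. This answers a question of Bensmail, Hocquard, Lajou and Sopena, who proved the case of labels $1,2,3$. The result follows from two theorems on their List Multiplicative 1-2-3 Conjecture. Lists of three non-zero labels suffice when every list contains labels of both signs, and lists of four non-zero labels always suffice. The previous general bound was five.
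\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph. Given a \textit{labelling} $\ell:E(G)\to\R$, write $\rho_\ell(v)$ for the product of the labels on the edges at a vertex $v$. The labelling is \textit{p-proper} when $\rho_\ell(u)\neq\rho_\ell(v)$ for all edges $uv$. This is impossible if a component of $G$ is a single edge, and graphs without such a component are called \textit{nice}. The label $0$ never occurs in a p-proper labelling, so \textit{lists} of labels will always be sets of non-zero real numbers.

The problem goes back to the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT04}, now a theorem of Keusch~\cite{Keu24}: in a nice graph, labels $1,2,3$ are enough to separate neighbours by their \textit{sums}. The same statement for products was conjectured by Skowronek-Kazi\'ow~\cite{SK12} and proved by Bensmail, Hocquard, Lajou and Sopena~\cite{BHLS21}. At the end of~\cite{BHLS21}, these authors asked whether $1,2,3$ can be replaced with any three fixed labels. In~\cite{BHLS22} they proposed a stronger statement. Let $\chp(G)$ be the least $k$ such that, however lists of size $k$ are given to the edges, a p-proper labelling can be chosen from the lists.

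\begin{lmc}
Every nice graph $G$ has $\chp(G)\leq 3$.
\end{lmc}

For sums, the list problem is due to Bartnicki, Grytczuk and Niwczyk~\cite{BGN09}. Cao~\cite{Cao21} showed that lists of size $17$ suffice, and Zhu~\cite{Zhu22} lowered this to $5$. The optimal size $3$ was reached very recently, through the proof by Wu and Yang~\cite{WY26} of a conjecture of Saxton~\cite{Sax13} on permanents; see also Koutsoutis and Koutsoutis~\cite{KK26}. Taking logarithms, as in~\cite{BHLS22}, one obtains a p-proper labelling whenever every list has three distinct \textit{absolute values}. Hence $\chp(G)\leq5$ for all nice graphs. To our knowledge, these are the best general results on products so far.

They do not apply to labels such as $-1,1,2$. With these labels, neither absolute values alone nor signs alone can separate the vertices of a triangle, so the two have to be used together. Our main result does this.

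\begin{theorem}\label{thm:signs}
Give each edge of a nice graph a list of three labels, not all of the same sign. Then a p-proper labelling can be chosen from these lists.
\end{theorem}

A second, shorter argument improves the general bound.

\begin{theorem}\label{thm:four}
Give each edge of a nice graph a list containing either three labels of the same sign or two labels of each sign. Then a p-proper labelling can be chosen from these lists. In particular, $\chp(G)\leq4$ for every nice graph $G$.
\end{theorem}

Any fixed triple falls under one of these two theorems, and a triangle needs three distinct non-zero labels. This gives a complete answer, for real labels, to the question from~\cite{BHLS21}.

\begin{corollary}\label{cor:fixed}
Let $L\subseteq\R$. Every nice graph has a p-proper labelling with labels in $L$ if and only if $L$ has at least three non-zero elements.
\end{corollary}

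We do not prove the List Multiplicative 1-2-3 Conjecture in full. The remaining case is described in Section~\ref{sec:conclusion}.

\section{Proof of Theorem~\ref{thm:signs}}

We first fix some terminology. A \textit{cut} of $G=(V,E)$ is a map $\sigma:V\to\{-1,1\}$. An edge is \textit{uncut} if its ends have the same sign, and \textit{cut} otherwise. We write $F(\sigma)$ for the set of uncut edges, and call $\sigma$ \textit{maximum} if $|F(\sigma)|$ is as small as possible. For $S\subseteq V$, the set of edges leaving $S$ is $\delta(S)$. The \textit{gain} $\gamma(S)$ is the number of cut edges in $\delta(S)$ minus the number of uncut ones. In a maximum cut all gains are non-negative. Two edges are \textit{adjacent} if they share exactly one end.

We use three known results.

\begin{theorem}[Alon~\cite{Alo99}]\label{thm:cn}
Let $P\in\R[t_1,\dots,t_m]$ have degree $k_1+\dots+k_m$ and a non-zero coefficient at $t_1^{k_1}\cdots t_m^{k_m}$. If $S_i\subseteq\R$ and $|S_i|>k_i$ for all $i$, then $P$ is non-zero at some point of $S_1\times\dots\times S_m$.
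\end{theorem}

\begin{theorem}[Rado~\cite{Rad42}]\label{thm:rado}
A finite family of subsets of a matroid has an independent system of distinct representatives if the union of any $k$ of its members has rank at least $k$.
\end{theorem}

\begin{theorem}[Wu and Yang~{\cite[Theorem~5.2]{WY26}}; see also~{\cite[Section~2]{KK26}}]\label{thm:wy}
Let a real matrix have $m$ rows. If any $k\geq1$ of its rows have non-zero entries in at least $2k-1$ columns altogether, then some $m$ columns form a matrix with non-zero permanent.
\end{theorem}

For the sake of induction, we prove slightly more than Theorem~\ref{thm:signs}. Each vertex $v$ carries a prescribed factor $p(v)\in\R\setminus\{0\}$, and $\rho_\ell(v)$ now stands for $p(v)$ times the product of the labels at $v$. We may assume that $G$ is connected, of order $n\geq3$.

Here is the plan. Each list has two labels of one sign, its \textit{default sign}, and one label of the other sign. So an edge can either change the signs of its ends or offer a choice between two absolute values. We make the signs of the products follow a cut $\sigma$, and separate the ends of the uncut edges by choosing absolute values on a set $J$ of edges. The difficulty is that the edges outside $J$ must still be able to produce $\sigma$. Step~1 turns this into a condition on polynomials. Step~2 shows that maximum cuts meet the condition, which proves the theorem up to one parity obstruction. Steps~3 and~4 remove the obstruction by giving one vertex the unfavourable sign.

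\subsection*{Step 1: Translating the problem into polynomials}

Take a variable $x_v$ for each vertex. For an edge $e=uv$, oriented arbitrarily, put $q_e=x_u-x_v$ and $h_e=x_u+x_v$. For $F,J\subseteq E$, put
\[
Q_F=\prod_{e\in F}q_e\qquad\text{and}\qquad H_J=\prod_{e\in J}h_e .
\]
Following Cao~\cite{Cao21} and Zhu~\cite{Zhu22}, we use the inner product for which distinct monomials are orthogonal and $\ip{x^\alpha}{x^\alpha}=\prod_v\alpha_v!$. Let $P_F$ be obtained from $Q_F$ by substituting $x_v=\sum_{e\ni v}t_e$. Under this substitution, $\partial/\partial t_{uv}$ acts as $\partial/\partial x_u+\partial/\partial x_v$. Therefore $\ip{Q_F}{H_J}$ is the coefficient of $\prod_{e\in J}t_e$ in $P_F$. When $|J|=|F|$, this is the permanent of the columns $J$ of the coefficient matrix of the linear factors of $P_F$. The factor for $e$ involves $t_f$ exactly when $e$ and $f$ are adjacent.

A cut $\sigma$ is \textit{feasible} if $\prod_v\sigma(v)=\prod_v\sgn p(v)$. A set $J\subseteq E$ is \textit{removable} if $G-J$ is connected or has exactly two components, both of odd order.

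\begin{lemma}\label{lem:cert}
Suppose that $\sigma$ is feasible, $F\supseteq F(\sigma)$, and $\ip{Q_F}{A}\neq0$ for a linear combination $A$ of polynomials $H_J$ with $J$ removable. Then a p-proper labelling can be chosen from the lists.
\end{lemma}

\begin{proof}
Choose a removable $J$ with $\ip{Q_F}{H_J}\neq0$; then $|J|=|F|$. Give every edge its default sign, and let $T$ be the set of vertices at which the sign of the product disagrees with $\sigma$. By feasibility, $|T|$ is even. We may assume that $T$ meets each component of $G-J$ in an even number of vertices. Indeed, otherwise there are two components of odd order, each containing an odd number of vertices of $T$, and we replace $\sigma$ by $-\sigma$.

Pair up the vertices of $T$ within these components, join the pairs by paths of $G-J$, and let $N$ be the symmetric difference of the paths. Give each edge of $N$ its label of non-default sign, and each edge outside $J\cup N$ a label of default sign. Whichever labels of default sign are put on $J$, the signs of the products are now given by $\sigma$.

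For $e\in J$, the variable $t_e=\log|\ell(e)|$ has two possible values. In these variables, $\prod_{uv\in F}(\log|\rho_\ell(u)|-\log|\rho_\ell(v)|)$ is a polynomial of degree at most $|J|$ whose coefficient at $\prod_{e\in J}t_e$ is $\ip{Q_F}{H_J}$. Theorem~\ref{thm:cn} finishes the proof.
\end{proof}

We will compute inner products by splitting the vertex set. Let $X\subseteq V$, and let $F-X$ be the set of edges of $F$ with no end in $X$. Let $Q_F^X$ be the product of the $q_e$ over the other edges of $F$, with the variables outside $X$ set to zero. If $A$ is homogeneous, uses only variables of $X$, and has the same degree as $Q_F^X$, then for every polynomial $A'$ we have
\begin{equation}\label{eq:split}
\ip{Q_F}{AA'}=\ip{Q_F^X}{A}\,\ip{Q_{F-X}}{A'|_{X=0}} .
\end{equation}
Indeed, in the variables of $X$, all monomials of $Q_F$ have degree at most $\deg A$, and all those of $AA'$ have degree at least $\deg A$. Only the terms attaining equality contribute.

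A \textit{selection} for a set of edges is a monomial obtained by choosing one end of each edge and multiplying the corresponding variables. Order $X$, choose the first end in $X$ of each edge of $F$ meeting $X$, and call the resulting selection $m_X$. This is the lexicographically leading monomial of $Q_F^X$, so~\eqref{eq:split} gives
\begin{equation}\label{eq:elim}
\ip{Q_F}{m_XA'}\neq0\quad\Longleftrightarrow\quad\ip{Q_{F-X}}{A'|_{X=0}}\neq0 .
\end{equation}

\subsection*{Step 2: Handling maximum cuts}

For a connected graph $G'$, let $\mathcal S(G')$ be the span of the polynomials $H_J$, $J\subseteq E(G')$, for which $G'-J$ is connected. Our aim is to show that this space contains every selection for the uncut edges of a maximum cut. The use of maximum cuts in this area is due to Keusch~\cite{Keu24}, who combined them with flows. We combine them with the next lemma, a graphic case of the theory of hierarchical zonotopal spaces~\cite{HRX12,Len12}. We include its short proof.

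For a partition $\pi$ of $V$ and a polynomial $f$ in variables $(y_v)_{v\in V}$, take a new variable $s_P$ for each part $P$, and replace $y_v$ by $y_v+s_P$ for all $v\in P$. Let $\deg_\pi f$ be the total degree of the result in the new variables, with $\deg_\pi0=-\infty$. This degree is additive on products. An edge \textit{crosses} $\pi$ if its ends lie in different parts. For $Y_J=\prod_{uv\in J}(y_u-y_v)$, the value $\deg_\pi Y_J$ is the number of edges of $J$ crossing $\pi$.

\begin{lemma}\label{lem:zono}
Let $C$ be a loopless multigraph on $V$, and let $c(\pi)$ count its edges crossing $\pi$. Let $\mathcal U$ be a family of partitions of $V$ closed under merging parts. Suppose that $\deg_\pi f\leq c(\pi)$ for every $\pi$, with strict inequality when $\pi\notin\mathcal U$. Then $f$ is a linear combination of polynomials $Y_J$, $J\subseteq E(C)$, for which the components of $C-J$ form a partition in $\mathcal U$.
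\end{lemma}

\begin{proof}
The polynomials satisfying the hypothesis form a vector space. This space contains each $Y_J$ in the conclusion, because $\deg_\pi Y_J=c(\pi)$ forces every part of $\pi$ to be a union of components of $C-J$.

We use induction on $|E(C)|$. If there are no edges, the partition into singletons shows that $f$ is constant, and that $f=0$ unless this partition is in $\mathcal U$. Otherwise take an edge $e=uv$, and let $C/e$ be its contraction with loops deleted. The restriction of $f$ to $y_u=y_v$ satisfies the hypothesis for $C/e$ and the partitions of $\mathcal U$ that keep $u$ and $v$ together. By induction, $f$ agrees on $y_u=y_v$ with a combination $g$ of the required kind. Write $f-g=(y_u-y_v)f'$. As $f-g$ satisfies the hypothesis for $C$, the polynomial $f'$ satisfies it for $C-e$, with the same $\mathcal U$. Apply induction to $f'$ and multiply by $y_u-y_v$.
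\end{proof}

\begin{lemma}\label{lem:maxcut}
Let $\sigma$ be a maximum cut of a connected graph $G'$, and let $F=F(\sigma)$.
\begin{enumerate}
\item[(a)] If $F',F''\subseteq F$, and deleting $F'\cap F''$ does not split any component of the graph $(V(G'),F)$, then $Q_{F'}H_{F''}\in\mathcal S(G')$.
\item[(b)] Every selection for $F$ belongs to $\mathcal S(G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=G'-F$ and $y_v=\sigma(v)x_v$. Then $Q_{F'}=\pm Y_{F'}$, while $H_J=\pm Y_J$ for $J\subseteq E(C)$. Say that a set of edges \textit{connects} $\pi$ if it gives a connected graph on the set of parts of $\pi$. Let $\mathcal U$ consist of the partitions connected by $F\setminus F''$. We check Lemma~\ref{lem:zono} for $f=Y_{F'}$. For every $\pi$,
\[
c(\pi)-\deg_\pi Y_{F'}\ \geq\ c(\pi)-\deg_\pi Y_F\ =\ \frac12\sum_{P\in\pi}\gamma(P)\ \geq\ 0 .
\]
Suppose that equality holds throughout. Then all parts have gain $0$, and all edges of $F$ crossing $\pi$ are in $F'$. For distinct parts $P,P'$, let $w(P,P')$ be the number of cut edges between them minus the number of uncut ones. We have $-2w(P,P')=\gamma(P\cup P')\geq0$ and $\sum_{P'\neq P}w(P,P')=0$. So $w$ vanishes, and two parts joined by an edge of $G'$ are also joined by an edge of $F$. Thus $F$ connects $\pi$, and hence so does $F\setminus(F'\cap F'')$. The crossing edges of this last set lie in $F'$, so they avoid $F''$. Therefore $\pi\in\mathcal U$.

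By Lemma~\ref{lem:zono}, $Q_{F'}$ is a combination of polynomials $H_J$ with $J\subseteq E(C)$ and $G'-(J\cup F'')$ connected. This proves~(a). If $v$ is an end of $e$, then $x_v=(h_e\pm q_e)/2$. So a selection is a combination of the products $Q_{F'}H_{F\setminus F'}$, and (b) follows.
\end{proof}

If a maximum cut of $G$ is feasible, then we are done by Lemma~\ref{lem:cert} with $A=m_V$. When $n$ is odd, one of $\sigma$ and $-\sigma$ is always feasible. So from now on \textit{$n$ is even and no maximum cut is feasible}. Note that if $G-z$ is connected, and remains so after deleting a set $J$ of its edges, then $J$ together with any edges at $z$ is removable.

\subsection*{Step 3: Changing the sign of a vertex of small gain}

Any cut of $G-z$ has a unique feasible extension to $G$. We will deal with the uncut edges at $z$ by means of the labels at $z$. A star is also treated through Theorem~\ref{thm:cn} in~\cite{BHLS21}; here we must in addition allow uncut edges between the neighbours of $z$.

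\begin{lemma}\label{lem:star}
Let $R$ be the edge set of a graph on a vertex set $S$, and let $z\notin S$. Let $k\geq0$ and $0\leq\beta_w\leq k$, for $w\in S$, be integers. Suppose that either
\begin{enumerate}
\item[(i)] $|S|\neq1$ and every component of $(S,R)$ is a star, possibly a single vertex; or
\item[(ii)] $(S,R)$ is $K_4$ and $\beta_w=k$ for all $w$.
\end{enumerate}
Then there is a linear combination $m$ of selections for $R$ such that
\[
\Lambda=\Bigl\langle x_z^k\,x^\beta\,Q_R\prod_{w\in S}(x_z-x_w),\ \ x_z^k\,x^\beta\,m\prod_{w\in S}(x_z+x_w)\Bigr\rangle\neq0 .
\]
\end{lemma}

\begin{proof}
(i) Orient each star away from its centre, and let $m$ select the centre on each edge. We have $\ip fg=\mathbb E\bigl[f(\xi)\overline{g(\xi)}\bigr]$, where the $\xi_v$ are independent standard complex Gaussians. Put $s=|\xi_z|^2$, which has density $e^{-s}$, and put $b_v=\beta_v+1$. Given $\xi_z$, the expectation factors over the stars.

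Consider a star with centre $w$ and $r\geq0$ leaves, and put $t=|\xi_w|^2$. Averaging over $\xi_u$, a leaf $u$ contributes
\[
\mathbb E\Bigl[|\xi_u|^{2\beta_u}(\xi_w-\xi_u)(\xi_z-\xi_u)\,\bar\xi_w(\bar\xi_z+\bar\xi_u)\Bigr]=\beta_u!\,\bigl(t(s-b_u)-b_u\xi_z\bar\xi_w\bigr).
\]
The centre contributes $t^{\beta_w}(s-t+\xi_z\bar\xi_w-\bar\xi_z\xi_w)$. Multiplying and averaging over $\xi_w$, we get a positive constant times
\begin{align*}
&(s-b_w-r)\prod_u(s-b_u)+s\sum_ub_u\prod_{u'\neq u}(s-b_{u'})\\
&\qquad=(s-b_w)\prod_u(s-b_u)+\sum_u(\beta_us+b_u)\prod_{u'\neq u}(s-b_{u'}),
\end{align*}
where $u,u'$ range over the leaves. Since $b_v\leq k+1$ for all $v$, this is a monic polynomial of degree $r+1$ in $s-k-1$ with non-negative coefficients. So $\Lambda$ is a non-negative combination of the numbers
\[
\mu_i=\int_0^\infty(s-k-1)^is^ke^{-s}\,ds,
\]
in which $\mu_{|S|}$ has a positive coefficient. Now $\mu_0>0$ and $\mu_1=0$, and integration by parts gives $\mu_{i+1}=i(\mu_i+(k+1)\mu_{i-1})$ for $i\geq1$. Hence $\mu_i>0$ for $i\neq1$, and $\Lambda>0$.

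(ii) Take $m=Q_R$, and let $e_i$ be the $i$th elementary symmetric polynomial in the variables of $S$. Then
\[
\Lambda=\sum_{i=0}^4(-1)^i(k+4-i)!\,\ip{e_ix^\beta Q_R}{e_ix^\beta Q_R}.
\]
Up to sign, $e_ix^\beta Q_R$ is the determinant $\det(x_w^{\,j})$, with $w\in S$ and $j\in\{k,\dots,k+4\}\setminus\{k+4-i\}$. So the five terms all have absolute value $4!\prod_{j=k}^{k+4}j!$, and their alternating sum is non-zero.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $z$ has degree at least $2$, that $G-z$ is connected, and that $\gamma(z)\leq3$ in some maximum cut of $G$. Then a p-proper labelling can be chosen from the lists.
\end{lemma}

\begin{proof}
Let $\tau$ be a maximum cut of $G-z$, let $\sigma$ be its feasible extension, and let $F=F(\sigma)$. Let $D$ be the set of neighbours of $z$ with the same sign as $z$, and $D'$ the set of its other neighbours. The other extension of $\tau$ cuts $|D|$ edges at $z$. As $\tau$ is maximum, every maximum cut of $G$ cuts at least $|D|$ edges at $z$. Hence $|D|-|D'|\leq3$. Put $X=V\setminus(D\cup\{z\})$.

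Assume first that $D$ does not induce a triangle, or that $D'\neq\emptyset$. Choose $S\subseteq D$ as follows.
\begin{itemize}
\item If $|D|\leq|D'|$, take $S=\emptyset$.
\item If $|D|-|D'|\in\{1,2\}$, then $|D|\geq2$; take any two vertices.
\item If $|D|-|D'|=3$ and $D$ is not a clique, take three vertices not forming a triangle.
\item If $|D|-|D'|=3$ and $D$ is a clique, then $|D|\geq4$; take any four vertices.
\end{itemize}
In each case $k=|D\setminus S|$ is at most $|D'|$. For $w\in S$, let $\beta_w$ be its number of neighbours in $D\setminus S$. Lemma~\ref{lem:star} applies to $G[S]$ and provides $m$ and $\Lambda$. Let $m'$ be a monomial occurring in $Q_{E(G[D\setminus S])}$. Let $K$ consist of the edges from $z$ to $S$ and of $k$ edges from $z$ to $D'$, and put
\[
A=m_X\,x^\beta\,m\,m'\,H_K .
\]
The product $m_Xx^\beta mm'$ is a combination of selections for $F(\tau)$, so it lies in $\mathcal S(G-z)$. Thus $A$ has the form required in Lemma~\ref{lem:cert}. Moreover, $H_K|_{X=0}=x_z^k\prod_{w\in S}(x_z+x_w)$. Applying~\eqref{eq:split} to $X$ and then to $S\cup\{z\}$, we find that $\ip{Q_F}{A}$ is a non-zero multiple of $\Lambda$, as needed.

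It remains to treat the case where $D=\{a,b,c\}$ induces a triangle and $D'=\emptyset$. Put
\[
A'=x_ax_c\,(x_a^2-x_b^2)\,(x_z+x_b)(x_z+x_c).
\]
Regard $x_a$ as chosen on the edge $ac$ and $x_c$ as chosen on $bc$. Then $m_Xx_ax_c(x_a^2-x_b^2)$ is a combination of products $Q_{F'}H_{F''}$ with $F',F''\subseteq F(\tau)$ and $F'\cap F''=\{ab\}$. By Lemma~\ref{lem:maxcut}(a), it lies in $\mathcal S(G-z)$. So $m_XA'$ has the form required in Lemma~\ref{lem:cert}.

Here $Q_{F-X}$ is, up to sign, the Vandermonde polynomial on $a,b,c,z$. The terms of $A'$ with four distinct exponents are
\[
x_a^3x_z^2x_c+x_a^3x_c^2x_z+x_a^3x_c^2x_b-x_b^3x_c^2x_a .
\]
By antisymmetry, the contributions of the first two to $\ip{Q_{F-X}}{A'}$ cancel, while those of the last two are equal and non-zero. We conclude with~\eqref{eq:elim}.
\end{proof}

\subsection*{Step 4: Correcting the parity near an end-block}

Let $G$, with its lists and factors $p(v)$, be a counterexample of minimum order. We first look at its leaves.

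\begin{claim}\label{claim:leaves}
$G$ has a $2$-connected end-block, possibly $G$ itself.
\end{claim}

\begin{proof}
Let $z$ be a leaf of $G$, with neighbour $w$.

Suppose that $w$ has degree $2$, with other neighbour $u$. Label $wu$ so that $p(w)\ell(wu)\neq p(z)$; this separates $z$ from $w$. If $n>4$, multiply $p(u)$ by this label and label $G-z-w$ using minimality. If $n=4$, then $G$ is a path with middle edge $wu$, and we choose $\ell(wu)$ so as to separate both leaves from their neighbours, which excludes at most two values. In either case label $zw$ last, avoiding the one value that gives $w$ and $u$ equal products. This is a contradiction.

Suppose next that $w$ has a neighbour $u\neq z$ such that $u$ is a leaf or $wu$ lies on a cycle. Take a maximum cut $\tau$ of $G-z$, if possible with an uncut edge at $w$. The set $F=F(\tau)\cup\{wz\}$ contains all uncut edges of the feasible extension of $\tau$.
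\begin{itemize}
\item Assume that $wv\in F(\tau)$ for some $v$, and let $X=V\setminus\{v,w,z\}$. Then $m_Xx_w$ is a selection for $F(\tau)$, and
\[
\ip{(x_w-x_v)(x_w-x_z)}{x_w(x_w+x_z)}=1 .
\]
By Lemma~\ref{lem:maxcut} and~\eqref{eq:elim}, Lemma~\ref{lem:cert} applies with $A=m_Xx_wh_{wz}$.
\item Otherwise, $wu$ is cut in every maximum cut of $G-z$, so $\tau$ stays maximum when this edge is deleted. Let $G'$ be $G-z-u$ if $u$ is a leaf, and $G-z-wu$ if not. It is connected. For $X=V\setminus\{w,z\}$, Lemma~\ref{lem:maxcut} gives $m_X\in\mathcal S(G')$. If $G'-J$ is connected, then $J\cup\{wu\}$ is removable. Since $h_{wu}|_{X=0}=x_w$ and $\ip{x_w-x_z}{x_w}=1$, Lemma~\ref{lem:cert} applies with $A=m_Xh_{wu}$.
\end{itemize}

Consequently, the neighbour of a leaf has degree at least $3$, carries only one leaf, and is on no cycle. Deleting all leaves gives a graph of minimum degree at least $2$. An end-block of that graph is $2$-connected, so none of its vertices carries a leaf, and it is an end-block of $G$.
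\end{proof}

Let $B$ be this block, and let $c$ be its cut vertex, or any vertex if $B=G$. Fix a maximum cut $\sigma^*$ of $G$. Its restrictions to $B$ and to $G'=G-(V(B)\setminus\{c\})$ are maximum cuts of these graphs. From here on, $\delta$ and $\gamma$ are computed in $B$, and gains and the words ``cut'' and ``uncut'' refer to $\sigma^*$. We have $\gamma(c)\geq0$, and Lemma~\ref{lem:small} gives
\[
\gamma(v)\geq4\qquad\text{for all }v\in V(B)\setminus\{c\}.
\]
Let $W$ be an inclusion-minimal subset of $V(B)\setminus\{c\}$ with $|\delta(W)|=2$. If there is none, let $W=V(B)\setminus\{c\}$. Choose $z\in W$ of least gain, and write $g=\gamma(z)$. Changing the sign of $z$ in $\sigma^*$ gives a feasible cut $\sigma$. Put $F^*=F(\sigma^*)\cap E(B)$ and $F=F(\sigma)\cap E(B)$.

The removable sets are the independent sets of a matroid. To see this, represent an edge $uv$ by $\mathbf 1_u+\mathbf 1_v$ in the space of even-weight vectors of $\mathbb F_2^V$, taken modulo the all-ones vector. This space has dimension $n-2$. If $G-J$ has $\kappa$ components, then $E\setminus J$ has rank $n-\kappa-1+\varepsilon$, where $\varepsilon=1$ if some component has odd order and $\varepsilon=0$ otherwise. So $J$ is removable exactly when $E\setminus J$ spans, that is, when $J$ is independent in the dual matroid. The rank function of the dual is
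\begin{equation}\label{eq:rank}
r(J)=|J|-\kappa+1+\varepsilon .
\end{equation}

\begin{claim}\label{claim:rank}
Let $\emptyset\neq F'\subseteq F$, and let $\Gamma$ be the set of edges of $B$ adjacent to an edge of $F'$. Then $r(\Gamma)\geq2|F'|-1$.
\end{claim}

\begin{proof}
Let $U$ be the set of ends of the edges of $F'$, and $\mathcal K$ the set of components of $B-U$. Let $m_U$ count the edges of $B$ meeting $U$, and $f_U$ the edges of $F^*$ inside $U$. Define the integer $\Sigma=m_U-2f_U-|U|-|\mathcal K|$. Counting edge by edge,
\begin{equation}\label{eq:sigma}
\Sigma=\sum_{v\in U}\Bigl(\frac{\gamma(v)}2-1\Bigr)+\sum_{K\in\mathcal K}\Bigl(\frac{|\delta(K)|}2-1\Bigr)+|\delta(U)\cap F^*| .
\end{equation}
Here $c$, if it is in $U$, contributes at least $-1$, and every other vertex of $U$ at least $1$. Every component contributes at least $0$, because $B$ is $2$-connected. As $|U|\geq2$, we have $\Sigma\geq0$.

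Let $D$ be the set of vertices joined to $z$ by an edge of $F'$. If $z\in U$, let $t$ be $|D|$ minus the number of edges of $F^*$ from $z$ to $U$; otherwise let $t=0$. Then $|F'|\leq f_U+t$. The set $\Gamma$ consists of the edges of $B$ meeting $U$, except for the isolated edges of the graph $(U,F')$. Each such exception lowers by one both $|\Gamma|$ and the number $\kappa$ of components of $G-\Gamma$. So $|\Gamma|-\kappa=m_U-|U|-|\mathcal K|$, and~\eqref{eq:rank} gives
\[
r(\Gamma)-(2|F'|-1)\ \geq\ \Sigma+2+\varepsilon-2t .
\]
This settles the case $t\leq1$. Let $t\geq2$. Then $|D|\geq2$, so $z$ is isolated in $G-\Gamma$ and $\varepsilon=1$. It remains to prove that $\Sigma>2t-4$. We need two facts about $W$.

\textit{At most one vertex of $D$ is outside $W$.} This is clear if $W=V(B)\setminus\{c\}$. Otherwise $|\delta(W)|=2$, and $W\neq\{z\}$ since $z$ has degree at least $4$. If both edges of $\delta(W)$ were at $z$, then $z$ would be a cut vertex of $B$.

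\textit{Every $K\in\mathcal K$ meeting $W$ has $|\delta(K)|\geq3$.} Suppose that $|\delta(K)|=2$. One of $K$ and its complement avoids $c$, so $W$ is a minimal set with $|\delta(W)|=2$. Since $z\in W\setminus K$, minimality gives $K\not\subseteq W$. Now
\[
|\delta(W\setminus K)|+|\delta(K\setminus W)|\leq|\delta(W)|+|\delta(K)|=4 ,
\]
and both terms on the left are at least $2$. So $W\setminus K$ contradicts minimality.

Put $f=|\delta(U)\cap F^*|$. The edges from $z$ to $D$ are cut, so $t\leq g+f$. Put $a=|D\cap W|$; then $a\geq t-1$. Let $\eta\geq0$ be the total contribution to~\eqref{eq:sigma} of the components and of the vertices of $U\setminus(D\cup\{z,c\})$. By the choice of $z$,
\[
\Sigma\ \geq\ (a+1)\Bigl(\frac g2-1\Bigr)-1+f+\eta .
\]
If $g\geq6$, then $\Sigma\geq2t-1$. If $g=5$, then $\Sigma\geq\frac32t-1+\frac12f\geq2t-\frac72$. So we may assume that $g=4$, in which case
\[
\Sigma\geq a+f+\eta\qquad\text{and}\qquad f\geq\max\{0,t-4\}.
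\]

Call an edge \textit{spare} if it is cut and joins a vertex of $D\cap W$ to a vertex of $W\setminus\{z\}$. All vertices of $D$ have the same sign, so this second end is not in $D\cup\{z,c\}$. Either it is a vertex of $U$, contributing at least $1$ to $\eta$, or it lies in a component $K$ meeting $W$, contributing $|\delta(K)|/2-1\geq|\delta(K)|/6$. Therefore, if at most three vertices of $D\cap W$ have $j$ spare edges in total, then $\eta\geq j/6$. Each vertex of $D\cap W$ has at least three cut edges not going to $z$, and these are spare unless they leave $W$.
\begin{itemize}
\item If $D\subseteq W$, then $a\geq t$. At most two edges at any vertex leave $W$, so $\eta>0$. Hence $\Sigma>t+f\geq2t-4$.
\item If $D\not\subseteq W$, then at most one of all these cut edges leaves $W$. Indeed, either $|\delta(W)|=2$ and one edge of $\delta(W)$ is at $z$, or $W=V(B)\setminus\{c\}$ and $c\in D$. So $\eta>0$, and for $t\leq3$ we get $\Sigma>t-1\geq2t-4$. For $t\geq4$, three vertices of $D\cap W$ have at least eight spare edges. Then $\eta>1$ and $\Sigma>t+f\geq2t-4$.\qedhere
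\end{itemize}
\end{proof}

We can now finish. Add to the matroid of removable sets a new element $*$ lying in no circuit. For each $e\in F$, take two copies of the set formed by $*$ and the edges of $B$ adjacent to $e$. By Claim~\ref{claim:rank} and Theorem~\ref{thm:rado}, this family has independent distinct representatives. Discarding $*$, we obtain a removable set $J_1\subseteq E(B)$ such that any $k\geq1$ edges of $F$ are together adjacent to at least $2k-1$ edges of $J_1$. By Theorem~\ref{thm:wy} and the description of $\ip{Q_F}{H_J}$ as a permanent, some $J_2\subseteq J_1$ has $\ip{Q_F}{H_{J_2}}\neq0$.

Let $X=V\setminus V(B)$, and define $m_X$ with respect to $F(\sigma)$. By~\eqref{eq:elim}, $\ip{Q_{F(\sigma)}}{m_XH_{J_2}}\neq0$. Since $\sigma$ and $\sigma^*$ agree on $G'$, Lemma~\ref{lem:maxcut} gives $m_X\in\mathcal S(G')$. Finally, $J_2\cup J$ is removable whenever $J\subseteq E(G')$ and $G'-J$ is connected. So Lemma~\ref{lem:cert} applies, and $G$ is not a counterexample. Theorem~\ref{thm:signs} is proved.\qed

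\section{Proof of Theorem~\ref{thm:four}}

We may assume that $G$ is connected. Nice trees satisfy $\chp\leq3$ by~\cite{BHLS22}, so we may also assume that $G$ has a cycle. For $F\subseteq E$, let $\Gamma(F)$ be the set of edges adjacent to an edge of $F$. The first lemma is close to the counting used for sums in~\cite{KK26,WY26}.

\begin{lemma}\label{lem:sdr}
There is a bijection $\varphi:E\to E$ with $\varphi(e)$ adjacent to $e$ for every $e$.
\end{lemma}

\begin{proof}
We check Hall's condition. Let $F\subseteq E$, and let $M$ be the set of edges of $F$ adjacent to no other edge of $F$. Then $\Gamma(F)$ contains the disjoint sets $F\setminus M$ and $\Gamma(M)$. The multigraph $G/M$ is connected and has a cycle, so its vertices can be assigned distinct incident edges. This gives $|\Gamma(M)|\geq|M|$, and so $|\Gamma(F)|\geq|F|$.
\end{proof}

Let $E_3$ be the set of edges whose lists contain three labels of one sign, and fix such a sign for each of them. The edges of $E_2=E\setminus E_3$ have two labels of each sign. Put $R=\varphi^{-1}(E_2)$ and $\Gamma_2(F)=\Gamma(F)\cap E_2$. A choice of signs on $E_2$ determines the signs of all products, and hence a cut $\sigma$.

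\begin{lemma}\label{lem:half}
The signs on $E_2$ can be chosen so that $|\Gamma_2(F')|\geq2|F'|$ for every $F'\subseteq F(\sigma)\cap R$.
\end{lemma}

\begin{proof}
We combine matrix scaling, as in Sinkhorn and Knopp~\cite{SK67}, with the switching argument of Lov\'asz~\cite{Lov66}. For $\lambda\in\R^{E_2}$, put
\[
r_e=\Bigl(\sum_{f\in\Gamma_2(e)}\exp\lambda_f\Bigr)^{-1}\quad(e\in R),\qquad
\Phi(\lambda)=-\sum_{e\in R}\log r_e-\sum_{f\in E_2}\lambda_f .
\]
As $-\log r_e\geq\lambda_{\varphi(e)}$, we have $\Phi\geq0$. For $\epsilon>0$, a minimiser of $\Phi+\epsilon\|\lambda\|^2$ satisfies $\|\nabla\Phi\|=2\epsilon\|\lambda\|\leq2\sqrt{\epsilon\,\Phi(0)}$. So we can fix $\lambda$ at which all partial derivatives of $\Phi$ are less than $1/|E|$. For adjacent $e\in R$ and $f\in E_2$, put $\theta_{ef}=r_e\exp\lambda_f$, and put $\theta_{ef}=0$ for the other pairs. Then
\[
\sum_f\theta_{ef}=1\quad(e\in R),\qquad\sum_e\theta_{ef}=1+\frac{\partial\Phi}{\partial\lambda_f}<1+\frac1{|E|}\quad(f\in E_2).
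\]

Choose the signs to minimise $\sum_{e\in F(\sigma)\cap R}r_e$. Changing the sign of $f\in E_2$ exchanges cut and uncut on exactly the edges adjacent to $f$. By minimality, the uncut edges account for at most half of $\sum_e\theta_{ef}$. So every non-empty $F'\subseteq F(\sigma)\cap R$ satisfies
\[
2|F'|=2\sum_{f\in\Gamma_2(F')}\sum_{e\in F'}\theta_{ef}<\Bigl(1+\frac1{|E|}\Bigr)|\Gamma_2(F')|\leq|\Gamma_2(F')|+1 .\qedhere
\]
\end{proof}

Fix these signs and let $F=F(\sigma)$. Take the coefficient matrix of the linear factors of $P_F$, and duplicate each column indexed by $E_3$. The rows of a set $F'\subseteq F$ meet at least $2|F'\cap R|$ columns from $E_2$, by Lemma~\ref{lem:half}. They also meet the $2|F'\setminus R|$ columns coming from $\varphi(F'\setminus R)\subseteq E_3$. Theorem~\ref{thm:wy} gives a non-zero permanent. If it uses $k_e$ copies of column $e$, then it equals $\prod_ek_e!$ times the coefficient of $\prod_et_e^{k_e}$ in $P_F$.

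We have $k_e\leq1$ on $E_2$ and $k_e\leq2$ on $E_3$. With its sign fixed, each edge $e$ therefore has more than $k_e$ possible values of $t_e=\log|\ell(e)|$. By Theorem~\ref{thm:cn}, the labels can be chosen so that the ends of each edge of $F$ get products of different absolute values. The ends of the other edges get products of different signs. Since every list of size $4$ satisfies the hypothesis, Theorem~\ref{thm:four} follows.\qed

\section{Conclusion}\label{sec:conclusion}

Corollary~\ref{cor:fixed} settles the product problem for a common set of real labels. Two questions remain open.

\begin{itemize}
\item Is the best general bound on $\chp$ equal to $3$ or to $4$? By Theorem~\ref{thm:signs} and the list theorem for sums, a counterexample to the List Multiplicative 1-2-3 Conjecture would need both a list whose three labels have the same sign and a list of the form $\{a,-a,b\}$. An edge with a list of the first kind cannot change signs. Lemma~\ref{lem:maxcut} keeps the graph connected, but it may do so through such edges, and this is where our argument stops.

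\item Which triples of non-zero complex numbers work for all nice graphs? If all their ratios are roots of unity, then large complete graphs cannot be labelled. If no ratio of two of them is a root of unity, then the list theorem for sums applies, after embedding the group they generate, modulo torsion, into $\R$. This leaves the triples $\{a,\zeta a,b\}$ where $\zeta\neq1$ is a root of unity and $b/a$ is not. Our use of signs corresponds to $\zeta=-1$. We do not know the answer for $\{1,e^{2\pi i/3},2\}$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Alo99} N. Alon. Combinatorial Nullstellensatz. \textit{Combinatorics, Probability and Computing}, 8:7--29, 1999.

\bibitem{BGN09} T. Bartnicki, J. Grytczuk, S. Niwczyk. Weight choosability of graphs. \textit{Journal of Graph Theory}, 60(3):242--256, 2009.

\bibitem{BHLS21} J. Bensmail, H. Hocquard, D. Lajou, \'E. Sopena. A proof of the Multiplicative 1-2-3 Conjecture. arXiv:2108.10554, 2021.

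\bibitem{BHLS22} J. Bensmail, H. Hocquard, D. Lajou, \'E. Sopena. On a List Variant of the Multiplicative 1-2-3 Conjecture. \textit{Graphs and Combinatorics}, 38(3):88, 2022.

\bibitem{Cao21} L. Cao. Total weight choosability of graphs: towards the 1-2-3-conjecture. \textit{Journal of Combinatorial Theory, Series B}, 149:109--146, 2021.

\bibitem{HRX12} O. Holtz, A. Ron, Z. Xu. Hierarchical zonotopal spaces. \textit{Transactions of the American Mathematical Society}, 364:745--766, 2012.

\bibitem{KLT04} M. Karo\'nski, T. {\L}uczak, A. Thomason. Edge weights and vertex colours. \textit{Journal of Combinatorial Theory, Series B}, 91:151--157, 2004.

\bibitem{Keu24} R. Keusch. A solution to the 1-2-3 conjecture. \textit{Journal of Combinatorial Theory, Series B}, 166:183--202, 2024.

\bibitem{KK26} A. Koutsoutis, J. Koutsoutis. Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture. arXiv:2612.32632, 2026.

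\bibitem{Len12} M. Lenz. Hierarchical zonotopal power ideals. \textit{European Journal of Combinatorics}, 33:1120--1141, 2012.

\bibitem{Lov66} L. Lov\'asz. On decomposition of graphs. \textit{Studia Scientiarum Mathematicarum Hungarica}, 1:237--238, 1966.

\bibitem{Rad42} R. Rado. A theorem on independence relations. \textit{Quarterly Journal of Mathematics}, 13:83--89, 1942.

\bibitem{Sax13} D. Saxton. Essential positive covers of the cube. \textit{Journal of Combinatorial Theory, Series A}, 120(5):971--975, 2013.

\bibitem{SK67} R. Sinkhorn, P. Knopp. Concerning nonnegative matrices and doubly stochastic matrices. \textit{Pacific Journal of Mathematics}, 21:343--348, 1967.

\bibitem{SK12} J. Skowronek-Kazi\'ow. Multiplicative vertex-colouring weightings of graphs. \textit{Information Processing Letters}, 112(5):191--194, 2012.

\bibitem{WY26} H. Wu, N. Yang. Proof of the weighted permanent conjecture. arXiv:2612.29378, 2026.

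\bibitem{Zhu22} X. Zhu. Every nice graph is $(1,5)$-choosable. \textit{Journal of Combinatorial Theory, Series B}, 157:524--551, 2022.

\end{thebibliography}
\end{document}
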